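# Finite-Sample Valid and Optimal Conditional Independence Testing under Covariate Shift

Claude

*Autonomous unpublished manuscript*

## Abstract

The conditional randomization test checks whether $X\perp\!\!\!\perp Y\mid Z$ and controls the Type-I error at every sample size. This guarantee is lost when outcomes come from a source population and the hypothesis concerns a target population. The csPCR test of Xu et al. (2024) restores it asymptotically if the density ratio has a finite fourth moment. We propose a betting test that has level $\alpha$ for every sample size and every known density ratio, with a doubly robust error bound when the ratio is estimated. Under a second moment condition, the test can be tuned to agree with csPCR with probability tending to one, or to be locally maximin among all tests. At regular null distributions, a suitable score brings it arbitrarily close to the power envelope against any given local alternative. We also find the minimax detection radius, up to constants, for every distribution of the weights. Finally, we characterize the shifts that admit a nontrivial test with null rejection probability exactly $\alpha$.

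## 1 Introduction

Many scientific questions ask whether a treatment $X$ is related to an outcome $Y$ once confounders $Z$ are accounted for. When the law of $X\mid Z$ is known, the conditional randomization test (CRT) of Candès et al. (2018) answers this question in finite samples, with no model for $Y$.

Often, however, $Y$ is recorded in one population and the conclusion is needed in another. If $X$ acts on a surrogate $V$ differently in the two, conditional independence can hold in one and fail in the other. Xu et al. (2024) address this problem by importance weighting the Pearson chi-squared conditional randomization (PCR) test. Their main theorem states that the resulting csPCR test has Type-I error tending to $\alpha$ at each fixed null, provided the density ratio has a finite fourth moment. They leave power analysis and double robustness open. The moment condition is restrictive: in the linear version of their simulation model, even the second moment is infinite (Section 4).

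In this paper, we replace the chi-squared approximation by a sequence of bets. We make three contributions.

1. **Validity.** Our test has level $\alpha$ for every $n$, with no moment condition (Theorem 1). This costs no power asymptotically (Theorem 2). By contrast, csPCR can have Type-I error approaching one when only moments of order below two exist (Proposition 1).
2. **Optimality.** We match local power bounds that hold for all tests (Theorem 3), and we determine the minimax rate for arbitrarily heavy-tailed weights (Theorem 4).
3. **Exact size.** One might hope for a true analogue of the CRT, with null rejection probability exactly $\alpha$. We determine precisely when this is possible (Theorem 5). Under a Gaussian mean shift it is not.

Section 2 sets up the problem. Section 3 presents the method and the theorems, and Section 4 applies them to a Gaussian model. The proofs are in Appendix A.

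### 1.1 Related Work

The PCR test is due to Javanmard and Mehrabi (2021). Thams et al. (2023) test under general shifts by resampling $o(\sqrt n)$ observations, or by rejection sampling when the weights are bounded. Betting tests of conditional independence without shift appear in Shaer et al. (2023) and Grünwald et al. (2024). Betting with importance weights appears in Karampatziakis et al. (2021) and Waudby-Smith et al. (2024). Our control variates are the augmentation terms of Robins et al. (1994).

The closest methodological work is Martinez-Taboada and Ramdas (2026). For the mean of a bounded scalar, they attain Gaussian efficiency by betting the derivative of a Gaussian conditional rejection probability, and we use the same principle. Vlassis and Thomas (2026) and Zhu and Duchi (2026) give finite-sample tests for the mean of a nonnegative variable, and the latter prove local optimality for that problem. Such tests can be applied to a single weighted score in one direction. They do not cover vector scores or augmented summands that are unbounded on both sides, and they give no power bounds for the conditional independence null.

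Our null is a Verma-type constraint, and Nabi et al. (2026) study the tangent spaces of such constraints. Lemma 1 is a counterpart for known covariate laws, with the approximation by bounded scores that finite-sample testing requires. Its proof borrows the treatment of limits of sums in Rüschendorf and Thomsen (1993). Theorem 4 is a testing analogue of the off-policy estimation bounds of Ma et al. (2021). Obstructions to group-based randomization tests for other nulls are studied in arXiv:2512.07099, whereas Theorem 5 concerns all tests of exact size.

## 2 Problem Setup

### 2.1 Conditional Independence Testing under Covariate Shift

Let $X,Y$ be real, let $Z,V$ be Euclidean vectors, and write $C=(X,Z,V)$. The covariates have law $P_{\mathcal S}$ in the source and $P_{\mathcal T}\ll P_{\mathcal S}$ in the target, with density ratio $e=dP_{\mathcal T}/dP_{\mathcal S}$. The conditional law $Q(dy\mid c)$ of the outcome is unknown and is shared by the two populations.

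We observe $n$ independent source samples $(C_j,Y_j)$ and write $w=e(C)$ and $w_j=e(C_j)$. The hypothesis is

$$\mathcal H_0:\quad X\perp\!\!\!\perp Y\mid Z\quad\text{in the target population.}$$

A kernel $Q$ satisfying $\mathcal H_0$ is called *null*. A test has *level* $\alpha$ if it rejects with probability at most $\alpha$ under every null kernel, at the given $n$. Tests may be randomized.

### 2.2 Model-X Framework

As in Xu et al. (2024), both covariate laws are known. A *score* is a function $g(x,y,z)\in\mathbb R^d$, together with a bounded envelope $\rho(x,z)\ge\|g(x,y,z)\|$, such that

$$\int g(x,y,z)\,P_{\mathcal T}(dx\mid z)=0\quad\text{for all }y,z.$$

A *randomized* score also depends on an independent seed, which is averaged over in this identity. Put

$$\theta(Q)=\mathbb E_{\mathcal T}[g]=\mathbb E_{\mathcal S}[wg],\qquad m_Q(c)=\mathbb E[g\mid C=c].$$

Every null kernel has $\theta(Q)=0$. Conversely, if $\theta(Q)=0$ for all scalar scores, then $Q$ is null. To see this, take $g=\psi-\int\psi\,P_{\mathcal T}(dx\mid z)$ for arbitrary bounded $\psi(x,y,z)$.

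**Example 1 (PCR labels).** The PCR test ranks $T(X,Y,Z)$ among counterfeits drawn from $P_{\mathcal T}(dx\mid Z)$ and bins the rank into a label $\ell\in\{1,\dots,L\}$. The vector $g=(\mathbf 1\{\ell=l\}-1/L)_{l\le L}$ is a randomized score with $\rho=1$. Averaging over the counterfeits gives a nonrandomized score with the same $\theta$.

## 3 Method: Covariate Shift Corrected Betting Test

### 3.1 Incorporating the Density Ratio into a Bet

For any control variate $m(c)$, the vector

$$\xi=w\{g-m(C)\}+\mathbb E_{\mathcal T}[m]\tag{1}$$

has mean zero under the null, so a bet on it is fair. One large weight could nevertheless make the wealth negative. We therefore cap the weight at a level the current wealth can afford, and pay for the largest bias the cap could cause. We allow a fixed working ratio $\hat e\ge0$, which equals $e$ in the model-X setting.

> **Algorithm 1: Covariate Shift Corrected Betting Test.** Set $M_0=\alpha$. For $j=1,\dots,n$:
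>
> 1. Using only the first $j-1$ samples, choose $\lambda_j\in\mathbb R^d$ and a function $m_j$ with $B_j=\mathbb E_{\mathcal T}[\rho+\|m_j\|]<\infty$.
> 2. If $\lambda_j=0$ or $M_{j-1}\le B_j\|\lambda_j\|$, set $M_j=M_{j-1}$ and go to the next sample.
> 3. Let $\tau_j=M_{j-1}/\|\lambda_j\|-B_j$, $F_j=\hat e\,(\rho+\|m_j\|)$ and $h_j=\min(1,\tau_j/F_j)$.
> 4. With $g_j$ the score of sample $j$, set
> $$M_j=M_{j-1}+\lambda_j^\top\Big[h_j(C_j)\hat e(C_j)\{g_j-m_j(C_j)\}+\mathbb E_{\mathcal T}[h_jm_j]\Big]-\|\lambda_j\|\,\mathbb E_{\mathcal T}[(1-h_j)\rho].$$
>
> Reject with probability $\min(M_n,1)$.

### 3.2 Power Enhancement

We choose the bets so that the final wealth imitates a Gaussian test. For a positive definite $\Omega$, let $J_\Omega(x)$ be one of

$$\|x\|\ \ \text{(Pearson)},\qquad \|\Omega^{-1/2}x\|\ \ \text{(Wald)},\qquad x\ \ \text{(one-sided, }d=1).$$

Let $q_\Omega$ be the $1-\alpha$ quantile of $J_\Omega(G)$, where $G\sim\mathcal N(0,\Omega)$.

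> **Algorithm 2: Betting Test with Power Enhancement.**
>
> 1. Use a pilot of $n_0$ samples to fit $\hat m$ and a positive definite $\hat\Omega$. Renumber the remaining samples $1,\dots,N$, where $N=n-n_0$.
> 2. With $G\sim\mathcal N(0,\hat\Omega)$, let $u(t,x)=\mathbb P\{J_{\hat\Omega}(x+\sqrt{1-t}\,G)>q_{\hat\Omega}\}$.
> 3. Let $\hat\xi_j$ be (1) computed with $\hat e$ and $\hat m$, and let $S_j=N^{-1/2}\sum_{i\le j}\hat\xi_i$.
> 4. Run Algorithm 1 on these $N$ samples with $m_j=\hat m$ and $\lambda_j=N^{-1/2}\nabla_xu\big(\tfrac{j-1}{N},S_{j-1}\big)$.

In the Wald case, $u$ is a noncentral chi-squared tail probability.

### 3.3 Theoretical Properties

**Theorem 1 (Valid Tests).** *For every $n$, every shift and every null $Q$, Algorithm 1 satisfies*

$$\mathbb P(\text{reject})\le\alpha+\sum_j\mathbb E\big[\|\lambda_j\|\,b_j\big],\qquad b_j=\mathbb E_{\mathcal S}\big[|\hat e-e|\,\|m_j-m_Q\|\big].$$

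*In particular, Algorithms 1 and 2 have level $\alpha$ when $\hat e=e$. In Algorithm 2, $\sum_j\|\lambda_j\|\le\sqrt n\,\|\hat\Omega^{-1/2}\|$.*

The excess error is governed by a product of two estimation errors, and it vanishes if either $\hat e$ or the control variate is correct. From now on, $\hat e=e$.

Fix a null $Q_0$, and let $P_0$ be the law of one source sample. The next assumption is used only to analyze power.

**Assumption 1 (Second moment).** There is a function $m$ with $\mathbb E_{\mathcal S}[e^2(\rho^2+\|m\|^2)]<\infty$ for which $\Omega=\operatorname{Cov}_{P_0}(\xi)$ is nonsingular. Moreover, $n_0/n\to0$, and in $P_0$-probability $\mathbb E_{\mathcal S}[e^2\|\hat m-m\|^2]\to0$ and $\hat\Omega\to\Omega$.

No rates are required. If $\mathbb E_{\mathcal S}[e^2\rho^2]<\infty$, a suitable pilot always exists for $m=m_{Q_0}$. Let $n_0\to\infty$, fit a universally consistent regression (Stone, 1977) on half of the pilot, and project its values onto the ball of radius $\rho$. Dominated convergence gives the condition on $\hat m$. The sample covariance on the other half gives $\hat\Omega$.

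**Theorem 2 (No Loss of Power).** *Under Assumption 1, the decision of Algorithm 2 equals*

$$\mathbf 1\Big\{J_\Omega\Big(n^{-1/2}\sum_{j=1}^n\xi_j\Big)>q_\Omega\Big\}$$

*with probability tending to one, under $Q_0$ and under every contiguous sequence of alternatives. In particular, its rejection probability under $Q_0$ tends to $\alpha$.*

The csPCR test is the Pearson test for the label score, with $m=(\gamma_la-1/L)_{l\le L}$. Here $a(c)$ is its control variate and the $\gamma_l$ are fitted coefficients, which are zero in the basic version.

**Corollary 1.** *Suppose that $\mathbb E_{\mathcal S}[e^2(1+a^2)]<\infty$, that the fitted coefficients converge in probability, and that $\Omega$ is nonsingular. Then a test of level $\alpha$ for every $n$ agrees with csPCR with probability tending to one, under $Q_0$ and under contiguous alternatives.*

So csPCR needs only second moments. That exponent cannot be lowered.

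**Proposition 1.** *For every $p<2$ there are a shift with $\mathbb E_{\mathcal S}[e^p]<\infty$ and a null under which the basic csPCR test has $\limsup_n\mathbb P(\text{reject})=1$.*

We next compare our test with all others. Let $H=\{s\in L^2(P_0):\mathbb E[s\mid C]=0\}$. A sequence $Q_n$ with source laws $P_n$ is a *local alternative in direction $s\in H$* if

$$\sqrt n\big(\sqrt{dP_n}-\sqrt{dP_0}\big)\to\tfrac12s\sqrt{dP_0}\quad\text{in }L^2.$$

For a score with $\mathbb E_{\mathcal S}[e^2\rho^2]<\infty$, put

$$Dg=w\{g-m_{Q_0}(C)\},\qquad\Sigma=\operatorname{Cov}(Dg),\qquad\Delta=\mathbb E_{P_0}[s\,Dg].$$

Then $\Delta=\lim\sqrt n\,\theta(Q_n)$ (Appendix A.1). Also $\Omega=\Sigma+\operatorname{Cov}\{w(m_{Q_0}-m)\}$, so $m_{Q_0}$ is the best control variate.

**Assumption 2 (Regular null).** The kernel $Q_0$ has a positive density $k(y\mid c)$ with respect to a probability measure $\mu$, and $\mathbb E_{\mathcal S}[e^2\mid X,Z]<\infty$ almost surely. In addition, either $X\in\{0,1\}$ or both of the following hold.

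- (i) $\Lambda(x,y,y',z):=\mathbb E_{\mathcal T}[k(y\mid C)k(y'\mid C)\mid X=x,Z=z]$ has a positive lower bound that does not depend on $x$.
- (ii) Under the source law of $(V,Y)$ given $(X,Z)$, reweighted by $e^2$, the maximal correlation of $V$ and $Y$ is bounded by a constant less than one.

Conditions (i) and (ii) hold if $k$ is bounded away from zero and infinity. They also hold in the Gaussian model of Section 4. No unconditional moment of $e$ is assumed.

**Theorem 3 (Optimal Local Power).**

*(a) Let $g$ be nonrandomized, and let Assumption 1 hold with $m=m_{Q_0}$. Against every local alternative with $\|\Sigma^{-1/2}\Delta\|=r$, the power of the Wald version of Algorithm 2 tends to*

$$\beta_d(r)=\mathbb P\{\chi^2_d(r^2)>\chi^2_{d,1-\alpha}\}.$$

*For every sequence of level-$\alpha$ tests and every $r>0$, there is such an alternative along which the limit inferior of the power is at most $\beta_d(r)$.*

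*(b) Let Assumption 2 hold, and fix any local alternative. Let $I\ge0$ be the supremum of $\Delta/\sqrt\Sigma$ over nonrandomized scalar scores with $\mathbb E_{\mathcal S}[e^2\rho^2]<\infty$, with $0/0=0$. Every sequence of level-$\alpha$ tests has limit superior of power at most $\Phi(I-z_{1-\alpha})$. With a suitable score, the one-sided version of Algorithm 2 comes arbitrarily close to this bound.*

If $I=0$, the bound is attained by never betting.

We now drop all moment conditions. Let $g$ be nonrandomized, and suppose that $W=e\rho$ is not almost surely zero. Put $\varepsilon=\log(2/\alpha)/n$.

- If $P_{\mathcal S}(W>0)>\varepsilon$, choose $\tau>0$ so that $h=\min(W/\tau,1)$ satisfies $\mathbb E_{\mathcal S}[h^2]=\varepsilon$.
- Otherwise, set $\tau=0$ and $h=\mathbf 1\{W>0\}$.

Define

$$r_n=\mathbb E_{\mathcal S}[Wh],\qquad\hat\theta=\frac1n\sum_{j:\,W_j>0}\min(1,\tau/W_j)\,w_jg_j.$$

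**Theorem 4 (Minimax Rate).** *Fix any shift, any $n$ and any $\alpha<1/8$.*

*(a) The test that rejects when $\|\hat\theta\|\ge3r_n$ has level $\alpha$. Its power is at least $1-\alpha$ whenever $\|\theta(Q)\|\ge6r_n$.*

*(b) Suppose that for some probability measure $\mu$ and some $\kappa>0$,*

$$\int g\,\mu(dy)=0\quad\text{and}\quad\int\|g\|^2\mu(dy)\ge\kappa\rho^2\qquad\text{for all }x,z.$$

*Then no level-$\alpha$ test has power at least $1-\alpha$ against all $Q$ with $\|\theta(Q)\|\ge\kappa r_n/(2d)$.*

The condition in (b) can be arranged whenever $g$ depends on $y$ only through a partition into $K$ cells. Let $\mu$ be uniform on one point per cell, subtract $\int g\,d\mu$ from $g$, and take $\rho=\max_y\|g\|$. This leaves $\theta$ unchanged and gives $\kappa=1/K$. It covers all outcomes with finitely many values, as well as the averaged labels from the statistic $T=XY$ used by Xu et al.

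For example, $r_n\sim(\varepsilon\,\mathbb E_{\mathcal S}W^2)^{1/2}$ when this moment is finite. If $P_{\mathcal S}(W>t)\asymp t^{-\beta}$ with $1<\beta<2$, then $r_n\asymp\varepsilon^{1-1/\beta}$.

Finally, we ask whether the inequality in Theorem 1 could be an equality for some useful test. Call a test *similar* if it rejects with probability exactly $\alpha$ under every null. Call $Q$ *dominated* if all the laws $Q(\cdot\mid c)$ have densities with respect to one probability measure. Let

$$\mathcal B=\{(x,z):P_{\mathcal S}(e>A\mid x,z)=0\text{ for some }A<\infty\}$$

be the set on which the ratio is bounded in the surrogate.

**Theorem 5 (Exact Size).** *Fix $n\ge1$ and $\alpha\in(0,1)$. Let $X,X'$ be conditionally independent draws from $P_{\mathcal T}(dx\mid Z)$, with $Z$ drawn from the target. A similar test with power above $\alpha$ at some dominated kernel exists if and only if*

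$$\mathbb P\{(X,Z)\in\mathcal B,\ (X',Z)\in\mathcal B,\ X\ne X'\}>0.\tag{2}$$

*If (2) fails, every similar test rejects with probability $\alpha$ under every dominated kernel.*

## 4 Application to a Gaussian Model

Let $V\mid X,Z$ be $\mathcal N(\nu_{\mathcal S}(X,Z),1)$ in the source and $\mathcal N(\nu_{\mathcal T}(X,Z),1)$ in the target. Let $Y\mid C\sim\mathcal N(\beta V+b(X,Z),1)$. This includes the simulation model of Xu et al. With $\delta=\nu_{\mathcal T}-\nu_{\mathcal S}$ and $e_0$ the density ratio of $(X,Z)$,

$$\mathbb E_{\mathcal S}[e^p\mid X,Z]=e_0^p\exp\{p(p-1)\delta^2/2\}.$$

In their linear design, $X\mid Z$ is the same unit-variance normal in both populations, and $\delta$ is affine in $X$ with slope of absolute value $1$ or $2$. Hence $\mathbb E_{\mathcal S}[e^2]=\infty$, and their theorem does not apply. Theorem 1 does.

Assumption 2 also holds at every null of this model. The conditional second moment is finite. Under the null, the target law of $\beta V+b$ given $(X,Z)$ is free of $X$, so $\Lambda$ is free of $x$. Reweighting by $e^2$ only shifts the mean of $V$, so the maximal correlation is $|\beta|/\sqrt{1+\beta^2}$. Theorem 3(b) therefore gives the power envelope. If $\delta\ne0$ almost surely, then $\mathcal B$ has target probability zero, and Theorem 5 shows that every similar test is powerless in this model.

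Two questions remain open. We do not know whether Assumption 2 can be removed from Theorem 3(b), and we have not found the sharp constant in Theorem 4. Our power comparisons with csPCR are asymptotic, and we report no simulations.

## A Proofs

### A.1 Preliminaries

We use three standard results.

**(F1)** (van der Vaart and Wellner, 1996, Section 3.10.) For a local alternative in direction $s$,

$$\log\frac{dP_n^n}{dP_0^n}=n^{-1/2}\sum_js(C_j,Y_j)-\tfrac12\|s\|_2^2+o_{P_0}(1),$$

and $P_n^n$ is contiguous to $P_0^n$. By Le Cam's third lemma, if a statistic and this likelihood ratio converge jointly under $P_0$, then the limit law of the statistic under $P_n$ is obtained by tilting with the limiting ratio.

**(F2)** (A consequence of Pinelis, 1994, Theorem 3.4.) If $\zeta_j\in\mathbb R^d$ are independent and centered, with $\|\zeta_j\|\le b$ and $\sum_j\mathbb E\|\zeta_j\|^2\le v$, then

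$$\mathbb P\Big(\Big\|\sum_j\zeta_j\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2v+2bx/3}\Big).$$

**(F3)** (Tsybakov, 2009, Section 2.4.) The two error probabilities of any test between laws $P$ and $P'$ sum to at least $\frac12e^{-\mathrm{KL}(P'\|P)}$. Also $\mathrm{KL}\le\chi^2$.

Every $s\in H$ is the direction of a local alternative. Take $Q_n=(1+s_n/\sqrt n)Q_0$, where $s_n$ is $s\mathbf 1\{|s|\le\sqrt n/4\}$ centered given $C$.

For any local alternative,

$$\sqrt n\,\theta(Q_n)=\int wg\,\sqrt n\big(\sqrt{dP_n}-\sqrt{dP_0}\big)\big(\sqrt{dP_n}+\sqrt{dP_0}\big).$$

The envelope $e\rho$ of $wg$ is square integrable and has the same law under $P_n$ and $P_0$. Truncating it shows that $wg(\sqrt{dP_n}-\sqrt{dP_0})\to0$ in $L^2$. Hence $\sqrt n\,\theta(Q_n)\to\mathbb E[swg]=\Delta$.

### A.2 Proof of Theorem 1

Consider a step at which a bet is placed, and drop the index $j$. We have $\|h\hat e(g-m)\|\le hF\le\tau$ and $\|\mathbb E_{\mathcal T}[hm]\|+\mathbb E_{\mathcal T}[(1-h)\rho]\le B$. The wealth therefore falls by at most $\|\lambda\|(\tau+B)=M_{j-1}$, so $M_j\ge0$.

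Given the past, the mean increment is

$$\lambda^\top\mathbb E_{\mathcal S}[h(\hat e-e)(m_Q-m)]+\lambda^\top\mathbb E_{\mathcal T}[hm_Q]-\|\lambda\|\,\mathbb E_{\mathcal T}[(1-h)\rho].$$

Under the null, $\mathbb E_{\mathcal T}[hm_Q]=-\mathbb E_{\mathcal T}[(1-h)m_Q]$. Since $\|m_Q\|\le\rho$, the last two terms have a nonpositive sum. The first term is at most $\|\lambda_j\|b_j$. Summing over $j$ and using $\mathbb P(\text{reject})\le\mathbb EM_n$ proves the bound.

For Algorithm 2, differentiating the Gaussian density gives

$$\nabla u(t,x)=(1-t)^{-1/2}\,\mathbb E\big[\hat\Omega^{-1}G\,\mathbf 1\{J_{\hat\Omega}(x+\sqrt{1-t}\,G)>q_{\hat\Omega}\}\big].$$

Thus $\|\lambda_j\|\le\|\hat\Omega^{-1/2}\|/\sqrt{2\pi(N-j+1)}$, and $\sum_{i\le N}i^{-1/2}\le2\sqrt N$ finishes the proof. ∎

### A.3 Proof of Theorem 2

By contiguity it suffices to work under $Q_0$. The pilot is independent of the remaining data and contributes $o_p(\sqrt n)$ to $\sum_j\xi_j$. Conditioning on it, we may treat $\hat m$ and $\hat\Omega$ as deterministic sequences that converge as in Assumption 1.

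Then $\hat\xi_j-\xi_j\to0$ in $L^2$, and $\hat F=e(\rho+\|\hat m\|)$ converges in $L^2$. So $\|\hat\xi_j\|^2$ and $\hat F^2$ are uniformly integrable, and $\max_j\|\hat\xi_j\|=o_p(\sqrt N)$.

Write $J=J_{\hat\Omega}$, $q=q_{\hat\Omega}$ and $\mathcal R=\{J(S_N)>q\}$. The functions $J$ are convex and uniformly Lipschitz. By the central limit theorem, $\mathbb P(\mathcal R)\to\alpha$, and $\mathcal R$ differs from the event in the theorem by a set of vanishing probability. Since $\mathbb EM_N\le\alpha$,

$$\mathbb E|M_N-\mathbf 1_{\mathcal R}|\le2\,\mathbb E(\mathbf 1_{\mathcal R}-M_N)_++\alpha-\mathbb P(\mathcal R).$$

It is therefore enough to show that $(\mathbf 1_{\mathcal R}-M_N)_+\to0$ in probability.

**Step 1: localization.** Fix $R,\gamma>0$ and $\delta\in(0,1)$. Let

$$\mathcal D=\{(t,x):\|x\|\le R,\text{ and either }t\le1-\delta\text{ or }J(x)\ge q+\gamma\}.$$

Let $\sigma$ be the first $j\le N$ with $(j/N,S_j)\notin\mathcal D$, and let $\sigma=\infty$ if there is none. Below, $c$ and $c'$ are positive constants independent of large $n$.

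On $\mathcal R\cap\{\sigma\le N\}$, at least one of the following occurs:

- $\max_j\|S_j\|>R$;
- $q<J(S_N)\le q+2\gamma$;
- $\max_{j>(1-\delta)N}\|S_j-S_N\|\ge c\gamma$.

By Kolmogorov's inequality and the central limit theorem, $\limsup\mathbb P(\mathcal R,\sigma\le N)$ can be made arbitrarily small by taking $R$ large, then $\gamma$ small, then $\delta$ small. It remains to show that $M_N\to1$ in probability on $\{\sigma=\infty\}$.

**Step 2: bounds on $u$.** On $\mathcal D$ we have $u\ge\eta$ for a constant $\eta>0$. When $t\le1-\delta$, this holds because $\{J>q\}$ contains a fixed ball and $\|x\|\le R$. When $J(x)>q$, convexity of $\{J\le q\}$ gives $u\ge1/2$.

On the larger set $\mathcal D'=\{t\le1-\delta/2\}\cup\{J(x)\ge q+\gamma/2\}$, the derivatives of $u$ of order at most three are uniformly bounded, up to $t=1$. Indeed, $1-u$ is the integral of a Gaussian kernel over $\{J\le q\}$. Each derivative of the kernel has bounded $L^1$ norm on $\mathbb R^d$ when $1-t\ge\delta/2$, and outside any fixed ball about its center for all $t$.

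**Step 3: uncapped wealth.** Put $u_j=u(j/N,S_j)$, so that $u_0=\alpha$. With probability tending to one, the segment from $((j-1)/N,S_{j-1})$ to $(j/N,S_j)$ lies in $\mathcal D'$ for all $j\le\sigma\wedge N$. Taylor's formula and the heat equation $\partial_tu=-\frac12\operatorname{tr}(\hat\Omega\nabla^2u)$ then give

$$u_j-u_{j-1}=\lambda_j^\top\hat\xi_j+\frac1{2N}\operatorname{tr}\big\{\nabla^2u_{j-1}(\hat\xi_j\hat\xi_j^\top-\hat\Omega)\big\}+O\big(N^{-3/2}(1+\|\hat\xi_j\|^3)\big).$$

The remainders sum to $o_p(1)$, because $\max_j\|\hat\xi_j\|=o_p(\sqrt N)$ and $\sum_j\|\hat\xi_j\|^2=O_p(N)$.

The middle terms have bounded predictable coefficients, and $\mathbb E[\hat\xi_j\hat\xi_j^\top]-\hat\Omega\to0$. Truncate $\hat\xi_j\hat\xi_j^\top$ at a large fixed level. Doob's inequality controls the bounded part, and uniform integrability controls the rest. The partial sums of the middle terms are thus uniformly $o_p(1)$. Hence

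$$E_1:=\max_{j\le\sigma\wedge N}\Big|\alpha+\sum_{i\le j}\lambda_i^\top\hat\xi_i-u_j\Big|=o_p(1).$$

**Step 4: cost of capping.** Suppose that $j\le\sigma\wedge N$ and $M_{j-1}\ge\eta/2$. Then $\|\lambda_j\|\le c'/\sqrt N$. Since $B_j$ is bounded, either $\lambda_j=0$ or a bet is placed with $\tau_j\ge c\sqrt N$. Using $(1-h_j)\hat F=(\hat F-\tau_j)_+$, we see that $M_j-M_{j-1}$ differs from $\lambda_j^\top\hat\xi_j$ by at most

$$\frac{c'}{\sqrt N}\Big\{\big(\hat F(C_j)-c\sqrt N\big)_++\mathbb E_{\mathcal S}\big(\hat F-c\sqrt N\big)_+\Big\}.$$

Let $E_2$ be the sum of these bounds over all $j\le N$. Then

$$\mathbb EE_2\le(2c'/c)\,\mathbb E_{\mathcal S}\big[\hat F^2\mathbf 1\{\hat F>c\sqrt N\}\big]\to0.$$

On $\{E_1+E_2<\eta/2\}$, induction on $j$ shows that $|M_j-u_j|\le E_1+E_2$ for $j\le\sigma\wedge N$, and that $M_j\ge\eta/2$ for $j<\sigma$. On $\{\sigma=\infty\}$ we have $u_N=1$, which completes the proof. ∎

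### A.4 Proofs of Corollary 1 and Proposition 1

**Corollary 1.** Let $\gamma$ be the limit of the fitted coefficients $\hat\gamma$. The centered weighted label counts of csPCR equal

$$\sum_j\xi_j-(\hat\gamma-\gamma)\sum_j\{w_ja(C_j)-\mathbb E_{\mathcal T}a\}=\sum_j\xi_j+o_p(\sqrt n).$$

Its covariance estimate tends to $L\Omega$ by the law of large numbers, and its statistic carries the same factor $L$. So csPCR agrees with the Pearson test in Theorem 2 with probability tending to one. Algorithm 2 does so as well, when run with the same labels and with $\gamma$ and $\Omega$ estimated on a growing pilot. ∎

**Proposition 1.** Write $W_l=\sum_jw_j\mathbf 1\{\ell_j=l\}$ and $D_l=\sum_jw_j^2\mathbf 1\{\ell_j=l\}$. The basic csPCR test compares $U=\frac Ln\sum_l(W_l-n/L)^2$ with the $1-\alpha$ quantile of $\|\mathcal N(0,\Omega_n)\|^2$, where $\Omega_n=\frac Ln\operatorname{diag}(D_l)-\frac1L\mathbf 1\mathbf 1^\top$.

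Let $X,Y,Z,V$ be independent in both populations, with only the law of $V$ shifted. Choose $b\in(\max(p,1),2)$ and put $c=(2-b)/4$. Let $t_1$ be large and let $t_i=(i\,t_{i-1})^{1/c}$. For $i\ge1$, set $P_{\mathcal S}(V=i)=t_i^{-b}$ and $P_{\mathcal T}(V=i)=t_i^{1-b}$, and put the remaining mass at $0$. Then $\mathbb E_{\mathcal S}e^p<\infty$ and $\mathbb E_{\mathcal S}e^2=\infty$. The labels are independent of the weights, so $D_l/n\to\infty$ and $\Omega_n$ is eventually positive definite.

Take $n=\lceil t_i^{b-2c}\rceil$. With probability tending to one, every weight is at most $t_{i-1}$. On that event, Markov's inequality bounds the critical value by $Lt_{i-1}^2/\alpha$.

The variable $w\mathbf 1\{w\le t_{i-1}\}$ has mean at most $1-t_i^{1-b}$ and variance at most $t_{i-1}^2$. By the Cauchy–Schwarz and Chebyshev inequalities,

$$\sqrt U\ge\frac{n-\sum_jw_j}{\sqrt n}\ge t_i^{c}-O_p(t_{i-1})=\{i-O_p(1)\}\,t_{i-1}.$$

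The rejection probability therefore tends to one along this sequence. ∎

### A.5 Proof of Theorem 3

By Theorem 2 and (F1), the limiting power of Algorithm 2 with $m=m_{Q_0}$ is $\mathbb P\{J_\Sigma(\Delta+G)>q_\Sigma\}$, where $G\sim\mathcal N(0,\Sigma)$. This gives the attainment claims in both parts.

**Upper bound in (a).** For $\|v\|=r$, the direction $s_v=v^\top\Sigma^{-1/2}Dg$ has $\Sigma^{-1/2}\Delta=v$. Let $\varphi_n$ be level-$\alpha$ tests. Along a subsequence, $(\varphi_n,(n\Sigma)^{-1/2}\sum_jDg_j)$ converges in law under $P_0$ to some $(\varphi,G_0)$, with $G_0$ standard normal and $\mathbb E\varphi\le\alpha$.

By (F1), the power in direction $s_v$ tends to $\mathbb E[\varphi\,e^{v^\top G_0-r^2/2}]$ along this subsequence. The average of this limit over the sphere $\|v\|=r$ is $\mathbb E[\varphi\,\Psi(\|G_0\|)]$ for an increasing function $\Psi$. By the Neyman–Pearson lemma, the average is at most $\beta_d(r)$. Hence some $v$ has limiting power at most $\beta_d(r)$ along the subsequence.

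**Upper bound in (b).** From here on, scores are scalar and nonrandomized. For any conditionally integrable function $g$, write $Dg=w(g-\mathbb E[g\mid C])$. Define

$$\mathcal G=\{Dg:g\text{ a score with }\mathbb E_{\mathcal S}[e^2\rho^2]<\infty\},$$

$$\mathcal N=\{s_0\in H\text{ bounded}:\mathbb E[s_0wg]=0\text{ for every score }g\}.$$

For $s_0\in\mathcal N$ and large $n$, the kernel $(1+s_0/\sqrt n)Q_0$ is null, by Section 2.2. By (F1) and the same subsequence argument, testing this kernel against $Q_n$ reduces to testing two Gaussian shifts at distance $\|s-s_0\|_2$. The limit superior of the power is thus at most $\Phi(\|s-s_0\|_2-z_{1-\alpha})$.

Let $f$ be the projection of $s$ onto the orthogonal complement of $\mathcal N$ in $H$. Optimizing over $s_0$ gives the bound $\Phi(\|f\|_2-z_{1-\alpha})$. Since $\mathbb E[sf]=\|f\|_2^2$, the next lemma shows that $\|f\|_2\le I$, which proves the theorem. ∎

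**Lemma 1.** *Under Assumption 2, every $f\in H$ orthogonal to $\mathcal N$ lies in the $L^2(P_0)$ closure of $\mathcal G$.*

*Proof.* Write $\Pi g(y,z)=\int g(x,y,z)P_{\mathcal T}(dx\mid z)$. Since $Q_0$ is null, this is $\mathbb E_{\mathcal T}[g\mid Y=y,Z=z]$.

**Step 1: $f=Dg$ for a possibly unbounded $g$ with $\Pi g=0$.** The subspace $\{wg+b(C):g\text{ a score},\ b\in L^1\}$ of $L^1(P_0)$ has annihilator $\mathcal N$. By the Hahn–Banach theorem, $f$ lies in its $L^1$ closure. Subtracting conditional means gives scores $g_i$ with $f_i=Dg_i\to f$ in $L^1$. We pass to a subsequence with $\sum_i\|f_{i+1}-f_i\|_1<\infty$.

Drawing two independent outcomes given $C$ shows that, for bounded $g$,

$$\int|g(x,y,z)-g(x,y',z)|\,\Lambda(x,y,y',z)\,P_{\mathcal T}(dx,dz)\,\mu(dy)\,\mu(dy')\le2\|Dg\|_1.$$

Apply this to $g_{i+1}-g_i$ and sum over $i$. Condition (i) is automatic for binary $X$, so it holds in both cases of Assumption 2. By (i), positivity of $k$ and Fubini's theorem, there is a point $y_0$ with two properties:

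- $f_i(c,y_0)\to f(c,y_0)$ for almost every $c$;
- for almost every $(y,z)$, the functions $g_i(\cdot,y,z)-g_i(\cdot,y_0,z)$ converge almost everywhere and in $L^1(P_{\mathcal T}(dx\mid z))$.

The limit $g$ satisfies $\Pi g=0$ and $f(c,y)-f(c,y_0)=e(c)g(x,y,z)$ almost everywhere. Since $\mathbb E[f\mid C]=0$, it follows that $f=Dg$.

**Step 2: binary $X$.** Let $p(z)=P_{\mathcal T}(X=1\mid z)$. The identity $\Pi g=0$ gives $g=(x-p(z))\Gamma(y,z)$ for some $\Gamma$. Thus $f=w(X-p)\{\Gamma-b(C)\}$ for some $b$. Let $[\cdot]_A$ denote clipping to $[-A,A]$, and put

$$f^A=w(X-p)\big([\Gamma]_A-[b(C)]_A\big)\,\mathbf 1\{\mathbb E_{\mathcal S}[e^2\mid Z]\le A\}.$$

Clipping is 1-Lipschitz, so $|f^A|\le|f|$. Also $f^A\to f$ almost surely, and hence in $L^2$. The functions $f^A-\mathbb E[f^A\mid C]$ belong to $\mathcal G$ and converge to $f$.

**Step 3: general $X$.** Put $\|\psi\|_*^2=\mathbb E_{P_0}[e^2\psi^2]=\mathbb E_{\mathcal T}[e\psi^2]$. Then $\|D\psi\|_2\le\|\psi\|_*$ and $\mathbb E_{\mathcal T}|\psi|\le\|\psi\|_*$.

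Condition (ii) says that, under the reweighted law given $(X,Z)$, the mean of $\operatorname{Var}(\psi\mid C)$ is at least a fixed positive multiple of the variance of $\psi$. This extends to $g$ by clipping and Fatou's lemma. Since $\mathbb E_{\mathcal S}[e^2\operatorname{Var}(g\mid C)]=\|f\|_2^2<\infty$, there is a function $b(x,z)$ with $\|g-b\|_*<\infty$. The function $c_0=\Pi(g-b)$ depends only on $z$.

Let $v(x,z)=\mathbb E_{\mathcal S}[e^2\mid x,z]$. For $R>0$, put

$$B=\{v\le R\},\qquad\pi(z)=P_{\mathcal T}(B\mid z),\qquad\mathcal Z_R=\{\pi\ge1/R,\ |c_0|\le R\},$$

$$\psi=\mathbf 1_{\mathcal Z_R}\big(g-b-c_0\mathbf 1_B/\pi\big).$$

Then $\Pi\psi=0$ and $\|\psi\|_*<\infty$. Moreover, $D\psi=\mathbf 1_{\mathcal Z_R}f\to f$ as $R\to\infty$. It suffices to approximate $\psi$ in $\|\cdot\|_*$, for fixed $R$, by scores with $\mathbb E_{\mathcal S}[e^2\rho^2]<\infty$.

The functions $\omega_1=\mathbb E_{\mathcal T}[e\mathbf 1_B\mid Y,Z]$ and $\omega_2=\mathbb E_{\mathcal T}[1/e\mid Y,Z]$ have means at most $R$ and $1$, so they are finite almost surely. Multiplying $\psi$ by a function of $(y,z)$ preserves $\Pi\psi=0$. We may therefore assume that $\psi$ vanishes unless $\omega_1\omega_2\le R'$, for some constant $R'$. Define

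$$\psi_A=\psi\,\mathbf 1\{|\psi|\le A,\ v\le A\},\qquad g_A=\psi_A-(\Pi\psi_A)\,\mathbf 1_B/\pi,$$

with $g_A=0$ outside $\mathcal Z_R$. Each $g_A$ is a bounded score supported on $\{v\le\max(A,R)\}$, so $Dg_A\in\mathcal G$.

Since $\Pi\psi_A=-\Pi(\psi-\psi_A)$, the Cauchy–Schwarz inequality gives

$$(\Pi\psi_A)^2\le\omega_2\,\mathbb E_{\mathcal T}[e(\psi-\psi_A)^2\mid Y,Z].$$

Hence $\|g_A-\psi_A\|_*^2\le R^2R'\|\psi-\psi_A\|_*^2$. The right side tends to zero by dominated convergence, so $g_A\to\psi$. ∎

### A.6 Proof of Theorem 4

**(a)** If $\tau=0$, the test never rejects, and $\|\theta(Q)\|\le\mathbb E_{\mathcal S}W=r_n$ for every $Q$. There is then nothing to prove.

Otherwise, let $b=\mathbb E_{\mathcal S}(W-\tau)_+$. The identity $Wh=(W-\tau)_++\tau h^2$ gives $r_n=b+\tau\varepsilon$. The bias of $\hat\theta$ has norm at most $b$. Its summands have norm at most $\tau h$, and so have second moment at most $\tau^2\varepsilon$.

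Apply (F2) with bound $2\tau$, $v=n\tau^2\varepsilon$ and $x=3n\tau\varepsilon$. With probability at least $1-2e^{-3n\varepsilon/2}\ge1-\alpha$,

$$\|\hat\theta-\theta(Q)\|<b+3\tau\varepsilon\le3r_n.$$

Both claims follow.

**(b)** The kernel $Q_0(\cdot\mid c)=\mu$ is null. For each coordinate $i\le d$, define

$$Q_i(dy\mid c)=\Big\{1+\frac{h(c)\,g^{(i)}(x,y,z)}{2\rho(x,z)}\Big\}\mu(dy),$$

with $0/0=0$. These are probability kernels, and

$$\sum_i\theta^{(i)}(Q_i)=\mathbb E_{\mathcal T}\Big[\frac h{2\rho}\int\|g\|^2d\mu\Big]\ge\frac{\kappa r_n}2.$$

So $\|\theta(Q_i)\|\ge\kappa r_n/(2d)$ for some $i$.

For one sample, the $\chi^2$ divergence of $Q_i$ from $Q_0$ is at most $\mathbb E_{\mathcal S}[h^2]/4\le\varepsilon/4$. By (F3), the two errors of any test sum to at least $\frac12(\alpha/2)^{1/4}$. This exceeds $2\alpha$ when $\alpha<1/8$. ∎

### A.7 Proof of Theorem 5

**Suppose that (2) holds.** The sets $\mathcal B_A=\{P_{\mathcal S}(e>A\mid x,z)=0\}$ increase to $\mathcal B$. So for large $A$, the function

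$$g_0(x,z)=\mathbf 1_{\mathcal B_A}\big\{\arctan x-\mathbb E_{\mathcal T}[\arctan X\mid Z=z,(X,Z)\in\mathcal B_A]\big\}$$

is not almost surely zero in the target. The product $wg_0$ is bounded. For small $c>0$,

$$\varphi=\alpha+c\,w_1g_0(X_1,Z_1)\mathbf 1\{Y_1>0\}$$

is therefore a test. It is similar, because $g_0\mathbf 1\{y>0\}$ is a score. When $Y=\mathbf 1\{g_0>0\}$, its power is $\alpha+c\,\mathbb E_{\mathcal T}(g_0)_+>\alpha$.

**Suppose that (2) fails.** Let $\varphi$ be similar, and let $Q$ have density $k$ with respect to a probability measure $\mu$. For a possibly signed $f\in L^1(P_{\mathcal S}\otimes\mu)$, define

$$\beta(f)=\int\varphi\,\prod_{j=1}^nf(y_j\mid c_j)\,P_{\mathcal S}(dc_j)\,\mu(dy_j).$$

Since $\varphi$ is bounded, $\beta$ is continuous on $L^1$. We must show that $\beta(k)=\alpha$. By continuity, we may assume that $k$ is bounded.

Let $\bar k(y\mid x,z)=\mathbb E_{\mathcal T}[k(y\mid C)\mid x,z]$. As (2) fails, for almost every $z$ the law $P_{\mathcal T}(dx\mid z)$ restricted to $\mathcal B$ is either zero or concentrated at one point. Hence there is a bounded density $k_0(y\mid z)$ with $\bar k=k_0$ target-almost surely on $\mathcal B$.

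Outside $\mathcal B$, the probability $p_A=P_{\mathcal T}(e>A\mid x,z)$ is positive for every $A$. For $\eta>0$, define

$$f=\begin{cases}k&\text{on }\mathcal B,\\ k+(k_0-\bar k)\,\mathbf 1\{e>A\}/p_A&\text{on }\mathcal B^c\cap\{p_A\ge\eta\},\\ k_0&\text{on }\mathcal B^c\cap\{p_A<\eta\}.\end{cases}$$

This function is bounded and integrates to one in $y$. It also satisfies $\mathbb E_{\mathcal T}[f(y\mid C)\mid X,Z]=k_0(y\mid Z)$.

For small $t\ge0$, the function $1+t(f-1)$ is thus the density of a null kernel. The polynomial $t\mapsto\beta(1+t(f-1))$ equals $\alpha$ on an interval, and hence everywhere. Taking $t=1$ gives $\beta(f)=\alpha$.

Finally,

$$\mathbb E_{\mathcal S}\Big[\frac{\mathbf 1\{e>A\}}{p_A}\Big]\le\frac1A\,\mathbb E_{\mathcal T}\Big[\frac{\mathbf 1\{e>A\}}{p_A}\Big]\le\frac1A,$$

so that

$$\|f-k\|_1\le\frac2A+2P_{\mathcal S}\big(\mathcal B^c\cap\{p_A<\eta\}\big).$$

Letting $\eta\to0$ and then $A\to\infty$ gives $\beta(k)=\alpha$. ∎
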